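# A short proof of the convergence of embedded corrector approximations in linear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrlacher, Legoll, Stamm and Xiang approximate a homogenized elasticity tensor by embedding a heterogeneous ball in an infinite homogeneous medium. We derive their main theorems from one elementary comparison of the embedded energy with the Dirichlet and Neumann energies of the ball. The proof takes no limit in the embedded problem and uses no explicit solutions. It also gives error bounds, removes the strict concavity hypothesis from their isotropic theorem, and shows that a self-consistent tensor always exists, which they left open.

## 1. Setting and theorem

Let $\mathcal S$ be the space of symmetric $d\times d$ matrices with the Frobenius product. A *tensor* is a linear map of $\mathcal S$. We write $\|\cdot\|$ for the operator norm and $I$ for the identity tensor, and we order symmetric tensors as quadratic forms. Fix $0<\alpha<\beta$ and set
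$$\mathcal M=\{A \text{ symmetric}:\ \alpha I\le A\le \beta I\}.$$
Let $B$ be the unit ball of $\mathbb R^d$ and $\langle\cdot\rangle$ the mean over $B$. Displacements are $\mathbb R^d$-valued, and $e(v)=\frac12(\nabla v+\nabla v^T)$.

Fields $C_n\in L^\infty(B;\mathcal M)$ **G-converge** to $A^\star\in\mathcal M$ if, for every $f\in H^{-1}(B)$, the solutions $z_n,z\in H^1_0(B)$ of
$$-\operatorname{div}C_ne(z_n)=f=-\operatorname{div}A^\star e(z)$$
satisfy $z_n\rightharpoonup z$ in $H^1_0(B)$ and $C_ne(z_n)\rightharpoonup A^\star e(z)$ in $L^2(B)$.

**The embedded problem.** Let $V$ be the Hilbert space of all $v\in H^1_{\rm loc}(\mathbb R^d)$ with $\nabla v\in L^2(\mathbb R^d)$, taken modulo constants and normed by $\|\nabla v\|_{L^2}$. Given $C\in L^\infty(B;\mathcal M)$ and $A\in\mathcal M$, let $C^A$ equal $C$ in $B$ and $A$ outside $B$. For $\sigma\in\mathcal S$, the *embedded corrector* $w_\sigma\in V$ solves
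$$\operatorname{div}C^A(\sigma+e(w_\sigma))=0\quad\text{in }\mathcal D'(\mathbb R^d).\tag{1}$$
Section 3 shows that it exists, is unique, and minimizes
$$E_\sigma(v)=\big\langle(\sigma+e(v))\cdot C(\sigma+e(v))-2A\sigma\cdot e(v)\big\rangle+\frac1{|B|}\int_{\mathbb R^d\setminus B}e(v)\cdot Ae(v).\tag{2}$$
Define the symmetric *energy tensor* $F(A)$ and the *mean stress tensor* $Q(A)$ by
$$\sigma\cdot F(A)\sigma=E_\sigma(w_\sigma),\qquad Q(A)\sigma=\langle C(\sigma+e(w_\sigma))\rangle .$$
These agree with the definitions in [1], where constants are fixed by $\langle v\rangle=0$ and $\langle A\sigma\cdot e(v)\rangle$ is written as a boundary integral. An index $n$ will mean that $C=C_n$.

**Two averages.** For $i\le j$, let $\sigma^{ij}\in\mathcal S$ have entries $\sigma^{ij}_{kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. For a symmetric tensor $X$, put
$$T(X)=\sum_{i\le j}\sigma^{ij}\cdot X\sigma^{ij}.$$
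Let $P\sigma=\frac1d(\operatorname{tr}\sigma)\,\mathrm{Id}$. The *isotropic* tensors are those of the form $\kappa P+2\mu(I-P)$. In terms of Lamé coefficients, $\kappa=2\mu+d\lambda$. Let $\mathcal M_{\rm iso}$ be the set of isotropic elements of $\mathcal M$. For $d\ge2$, put
$$\Pi X=\frac{\mathrm{Id}\cdot X\,\mathrm{Id}}{d}\,P+\Big(\frac{4}{d(d-1)}\sum_{i<j}\sigma^{ij}\cdot X\sigma^{ij}\Big)(I-P).$$
For $d=3$, the equation $A=\Pi F(A)$ is exactly the isotropic self-consistent system of [1]:
$$\mu=\frac13\sum_{i<j}\sigma^{ij}\cdot F(A)\sigma^{ij},\qquad 2\mu+3\lambda=\frac13\,\mathrm{Id}\cdot F(A)\,\mathrm{Id}.$$

**Theorem.** *Let $C_n\in L^\infty(B;\mathcal M)$ G-converge to a constant tensor $A^\star\in\mathcal M$.*

**(a)** *Let $\mathcal K\subset\mathcal M$ be compact and contain $A^\star$. Then $A\mapsto T(F_n(A))$ attains its maximum on $\mathcal K$. For any choice of maximizers $A_1^n$, the three sequences*
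$$A_1^n,\qquad A_2^n=Q_n(A_1^n),\qquad A_3^n=F_n(A_1^n)$$
*converge to $A^\star$.*

**(b)** *For every $n$, the equation $A=F_n(A)$ has a solution in $\mathcal M$. Any sequence $A_4^n$ of such solutions converges to $A^\star$.*

**(c)** *Let $d\ge2$. For every $n$, the equation $A=\Pi F_n(A)$ has a solution in $\mathcal M_{\rm iso}$. If $A^\star$ is isotropic, any sequence $A_4^n$ of such solutions converges to $A^\star$.*

## 2. Previous results and what is new

Embedded correctors were introduced for scalar diffusion by Cancès, Ehrlacher, Legoll and Stamm [2], and analysed with Xiang in [3]. For elasticity, the best results and the only proofs known to us are those of Ehrlacher, Legoll, Stamm and Xiang [1]. The Theorem contains their three main results:

- Proposition 4.1 of [1] is (a) with $\mathcal K=\mathcal M$, together with the convergence in (b). The existence in (b) is assumed there and is stated as an open question in [1, §6.2].
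- Proposition 6.7 of [1] is (a) with $\mathcal K=\mathcal M_{\rm iso}$.
- Proposition 6.6 of [1] is (c) under three further hypotheses: $d=3$, pointwise isotropy of $C_n$, and a strict concavity condition (their Assumption 6.4).

The proof in [1] first obtains a whole-space Korn inequality by solving boundary value problems on growing balls. It then proves weak convergence of the embedded correctors and identifies subsequential limits of the approximations through a limiting inclusion problem. The isotropic self-consistent result also uses vector spherical harmonics, the spectra of elastic layer potentials, and the explicit solution of Eshelby's problem.

Here well-posedness takes one paragraph, and the rest of that analysis is replaced by Lemma 1, which compares energies for a single fixed field $C$. G-convergence enters only through the classical Lemma 2, whose proof we include. Besides this proof, the new results are the existence in (b), the removal of the three hypotheses in (c), and the error bounds (13).

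**Credit for the ingredients.** Comparison with the Dirichlet and Neumann tensors is a classical idea in mechanics; see Huet [4]. Their convergence for random media is proved in [5, 6], and their gap is a basic measure of error in [7]. Brisard, Sab and Dormieux [8] compare them with the apparent stiffness of a different embedded problem. For constant $C$, inequality (8) reduces to known bounds on the elastic moment tensor; see [9]. The proof of Lemma 2 is the oscillating test function method of Murat and Tartar [10]. Composing with a projection before applying Brouwer's theorem is a standard device from variational inequalities.

**Tools.** We use the Lax–Milgram, Rellich and Brouwer theorems. For the Neumann problem only, we also use the textbook Korn inequality on a ball [11, Ch. I, §2]: $\|u\|_{H^1(B)}\le c\|e(u)\|_{L^2(B)}$ whenever $u\in H^1(B)$ is $L^2$-orthogonal to the rigid motions. No result of [1–3] is used.

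## 3. Well-posedness

The space $C_c^\infty(\mathbb R^d)$ is dense in $V$. Indeed, if $v\in V$ is orthogonal to it, then $\Delta v=0$. The Fourier transform of $\nabla v$ is then an $L^2$ function supported at the origin, so $\nabla v=0$. Integration by parts gives
$$2\int_{\mathbb R^d}|e(v)|^2=\int_{\mathbb R^d}|\nabla v|^2+\int_{\mathbb R^d}(\operatorname{div}v)^2\tag{3}$$
for $v\in C_c^\infty$, hence for all $v\in V$. Therefore the symmetric form
$$a(u,v)=\frac1{|B|}\int_{\mathbb R^d}e(u)\cdot C^Ae(v)$$
is bounded and coercive on $V$, uniformly in $A\in\mathcal M$. Since $C^A\sigma=A\sigma+\mathbf 1_B(C-A)\sigma$, equation (1) is equivalent, by density, to
$$a(w_\sigma,v)=\langle(A-C)\sigma\cdot e(v)\rangle\qquad\text{for all }v\in V.\tag{4}$$
Lax–Milgram gives a unique solution. It is linear in $\sigma$, and it is continuous in $A$ because both forms in (4) are. Expanding (2) and using (4) gives $E_\sigma(v)=a(v,v)-2a(w_\sigma,v)+\sigma\cdot\langle C\rangle\sigma$, so
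$$E_\sigma(v)=E_\sigma(w_\sigma)+a(w_\sigma-v,\,w_\sigma-v).\tag{5}$$
Thus $w_\sigma$ minimizes $E_\sigma$, and $F$ is well defined and continuous on $\mathcal M$.

## 4. The comparison

Define the symmetric *Dirichlet tensor* $D$ and *Neumann tensor* $N$ of $C$ by
$$\begin{aligned}
\sigma\cdot D\sigma&=\min_{\varphi\in H^1_0(B)}\big\langle(\sigma+e(\varphi))\cdot C(\sigma+e(\varphi))\big\rangle,\\
\tau\cdot N^{-1}\tau&=\max_{u\in H^1(B)}\big\langle2\tau\cdot e(u)-e(u)\cdot Ce(u)\big\rangle .
\end{aligned}$$
Taking $\varphi=0$ gives $D\le\beta I$. The maximum is at least $|\tau|^2/\beta$ (take $u=\tau x/\beta$) and at most $|\tau|^2/\alpha$ (maximize pointwise). Hence $N\in\mathcal M$.

By Lax–Milgram, the optimizers $\varphi_\sigma$ and $u_\tau$ exist and are linear in $\sigma$ and $\tau$, once $u_\tau$ is taken orthogonal to the rigid motions. They satisfy
$$\operatorname{div}C(\sigma+e(\varphi_\sigma))=0\ \text{ in }B,\qquad \langle(Ce(u_\tau)-\tau)\cdot e(v)\rangle=0\ \text{ for all }v\in H^1(B).\tag{6}$$
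Polarizing the two quadratic forms and using (6) gives
$$D\sigma=\langle C(\sigma+e(\varphi_\sigma))\rangle,\qquad N^{-1}\tau=\langle e(u_\tau)\rangle.\tag{7}$$

**Lemma 1.** *For every $C\in L^\infty(B;\mathcal M)$ and $A\in\mathcal M$,*
$$2A-AN^{-1}A\ \le\ F(A)\ \le\ D,\tag{8}$$
$$\|Q(A)-D\|^2\le\beta\,\|D-F(A)\|,\qquad \|A-D\|^2\le2^{d+2}\beta\,\|D-F(A)\|.\tag{9}$$

*Proof.* Drop the exterior integral in (2). With $u=\sigma x+w_\sigma$, this gives the lower bound in (8):
$$\sigma\cdot F(A)\sigma\ \ge\ 2\sigma\cdot A\sigma-\big\langle2A\sigma\cdot e(u)-e(u)\cdot Ce(u)\big\rangle\ \ge\ 2\sigma\cdot A\sigma-A\sigma\cdot N^{-1}A\sigma .$$

Extend $\varphi_\sigma$ by zero outside $B$. Since $\langle e(\varphi_\sigma)\rangle=0$, we have $E_\sigma(\varphi_\sigma)=\sigma\cdot D\sigma$. With $r=w_\sigma-\varphi_\sigma$, identity (5) becomes
$$\sigma\cdot(D-F(A))\sigma=a(r,r)\ge0,\tag{10}$$
which is the upper bound in (8).

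By (7) and $C^2\le\beta C$,
$$|(Q(A)-D)\sigma|^2=|\langle Ce(r)\rangle|^2\le\beta\,a(r,r).$$
With (10), this proves the first inequality in (9).

For the second, let $\tau\in\mathcal S$ with $|\tau|=1$, and put $v(x)=\min\{1,(2-|x|)_+\}\,\tau x$. Then $v$ is supported in $\{|x|\le2\}$ and $|\nabla v|\le2$, so $a(v,v)\le2^{d+2}\beta$. Since $e(v)=\tau$ in $B$, equations (4) and (7) give
$$a(r,v)=\tau\cdot\langle(A-C)\sigma\rangle-\tau\cdot\langle Ce(\varphi_\sigma)\rangle=\tau\cdot(A-D)\sigma .$$
The Cauchy–Schwarz inequality for $a$, together with (10), finishes the proof. ∎

## 5. Convergence of the Dirichlet and Neumann tensors

**Lemma 2 (classical).** *If $C_n$ G-converges to a constant $A^\star\in\mathcal M$, then $D_n\to A^\star$ and $N_n\to A^\star$.*

*Proof.* We first show the following.

$(\ast)$ *If $u_n\rightharpoonup u$ in $H^1(B)$ and each $q_n=C_ne(u_n)$ is divergence-free in $B$, then $q_n\rightharpoonup A^\star e(u)$ in $L^2(B)$.*

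Since $q_n$ is bounded, it suffices to identify the weak limit $q$ of any convergent subsequence. Fix $\tau\in\mathcal S$ and a scalar $\eta\in C_c^\infty(B)$. Choose $z\in C_c^\infty(B)$ equal to $\tau x$ near $\operatorname{supp}\eta$. The definition of G-convergence, with $f=-\operatorname{div}A^\star e(z)$, gives $z_n\rightharpoonup z$ and $p_n=C_ne(z_n)\rightharpoonup A^\star e(z)$, with $p_n$ divergence-free near $\operatorname{supp}\eta$. By symmetry of $C_n$,
$$\int\eta\,q_n\cdot e(z_n)=\int\eta\,p_n\cdot e(u_n).$$
After integration by parts, this reads
$$\int q_n\cdot(z_n\otimes\nabla\eta)=\int p_n\cdot(u_n\otimes\nabla\eta).$$
By Rellich's theorem, $z_n$ and $u_n$ converge strongly in $L^2$, so we may pass to the limit. Integrating by parts back gives $\int\eta\,q\cdot\tau=\int\eta\,A^\star\tau\cdot e(u)$. This proves $(\ast)$.

Now take $u_n=\sigma x+\varphi_\sigma^n$, which is bounded in $H^1(B)$ by (3) and $D_n\le\beta I$. By (6) and $(\ast)$, any weak limit point $u\in\sigma x+H^1_0(B)$ solves $\operatorname{div}A^\star e(u)=0$, so $u=\sigma x$. Hence $D_n\sigma=\langle q_n\rangle\to A^\star\sigma$.

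Next take $u_n=u_\tau^n$, which is bounded in $H^1(B)$ by (6) and Korn's inequality. By (6) and $(\ast)$, any weak limit point $u$ satisfies $\langle(A^\star e(u)-\tau)\cdot e(v)\rangle=0$ for all $v\in H^1(B)$. Choosing $v=u-((A^\star)^{-1}\tau)x$ gives $e(u)=(A^\star)^{-1}\tau$. Hence $N_n^{-1}\tau=\langle e(u_n)\rangle\to(A^\star)^{-1}\tau$. ∎

## 6. Proof of the Theorem

### Part (a)

Maximizers exist because $F_n$ is continuous. The $\sigma^{ij}$ form an orthogonal basis of $\mathcal S$ with $|\sigma^{ij}|^2\ge\frac12$, so $\frac12\|X\|\le T(X)$ for $X\ge0$. Using (8), the maximality of $A_1^n$, and (8) again,
$$\tfrac12\|D_n-F_n(A_1^n)\|\le T\big(D_n-F_n(A_1^n)\big)\le T\big(D_n-F_n(A^\star)\big)\le T\big(D_n-2A^\star+A^\star N_n^{-1}A^\star\big).$$
The right side tends to $0$ by Lemma 2. Thus $A_3^n-D_n\to0$, and (9) gives $A_2^n-D_n\to0$ and $A_1^n-D_n\to0$. Since $D_n\to A^\star$, part (a) follows.

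### Parts (b) and (c)

In case (b), let $R$ be the identity map on symmetric tensors and $\mathcal K=\mathcal M$. In case (c), let $R=\Pi$ and $\mathcal K=\mathcal M_{\rm iso}$. We must study the equation $A=RF(A)$ in the compact convex set $\mathcal K$.

In both cases $R$ is linear and order-preserving. Moreover, every $A$ in the range of $R$ satisfies $RA=A$ and $R(AXA)=A(RX)A$ for all symmetric $X$. For $R=\Pi$, this holds because $\mathrm{Id}$ and the $\sigma^{ij}$ with $i<j$ are eigenvectors of $\kappa P+2\mu(I-P)$, with eigenvalues $\kappa$ and $2\mu$. Applying $R$ to (8) therefore gives, for all $A\in\mathcal K$,
$$2A-\alpha^{-1}A^2\ \le\ 2A-A\,R(N^{-1})\,A\ \le\ RF(A)\ \le\ RD\ \le\ \beta I.\tag{11}$$

*Existence.* For symmetric $X$, define $h(X)$ by keeping the eigenvectors of $X$ and replacing each eigenvalue $t$ by $\max(t,\alpha)$. The map $h$ is continuous and preserves isotropy. By the upper bound in (11), $A\mapsto h(RF(A))$ maps $\mathcal K$ continuously into itself. By Brouwer's theorem it has a fixed point $A$.

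Suppose that $RF(A)$ has a unit eigenvector $\sigma$ with eigenvalue $t<\alpha$. Then $A\sigma=\alpha\sigma$, and the lower bound in (11) gives
$$t\ge\sigma\cdot(2A-\alpha^{-1}A^2)\sigma=\alpha,$$
a contradiction. So $h$ leaves $RF(A)$ unchanged, and $A=RF(A)$.

*Convergence.* Let $A\in\mathcal K$ be any solution of $A=RF(A)$. By (11), $A\le RD$ and $A\le A\,R(N^{-1})\,A$. The second inequality means $A^{-1}\le R(N^{-1})$. Inversion reverses the order of positive definite tensors, so
$$\big(R(N^{-1})\big)^{-1}\ \le\ A\ \le\ RD.\tag{12}$$
In case (b) this is simply $N\le A\le D$.

Now take $C=C_n$. In both cases $R$ fixes $A^\star$ and $(A^\star)^{-1}$. By Lemma 2, both ends of (12) tend to $A^\star$, and hence so does $A_4^n$. ∎

### Error bounds

Put $\delta_n=\|D_n-A^\star\|+\|N_n-A^\star\|\le2\beta$. In the proof of (a), the tensor
$$D_n-2A^\star+A^\star N_n^{-1}A^\star=(D_n-A^\star)+A^\star N_n^{-1}(A^\star-N_n)$$
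has norm at most $(\beta/\alpha)\delta_n$. Both ends of (12) are within $O(\delta_n)$ of $A^\star$, because inversion is Lipschitz on uniformly positive definite tensors. The proof therefore gives, with $c=c(d,\alpha,\beta)$,
$$\|A_1^n-A^\star\|+\|A_2^n-A^\star\|\le c\,\delta_n^{1/2},\qquad \|A_3^n-A^\star\|+\|A_4^n-A^\star\|\le c\,\delta_n.\tag{13}$$
Any convergence rate for the Dirichlet and Neumann tensors thus yields a rate for all the embedded approximations.
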